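\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}
\def\sP{\mathscr P}\def\cF{\mathcal F}
\def\bz{\mathbf z}\def\1{\mathbf 1}

\begin{document}

\title{A short proof of well-posedness for mean-field super-Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mean-field super-Brownian motion (sBm) solves a stochastic heat equation whose branching rate depends on the law of the density. We give a short proof of the existence and uniqueness theorem of Hu, Kouritzin, Xia and Zheng for this equation, under weaker assumptions. A solution is obtained as the limit of an explicit delayed scheme, and it is nonnegative by the classical maximum principle. Uniqueness in law follows from one induction, which bounds the difference between the moments of two solutions by the moments of an sBm with constant rate. No particle system, dual process, explicit moment formula or log-Laplace equation is needed.
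\end{abstract}

\section{Introduction}

In a mean-field equation, the influence of a large population on one of its members is expressed by coefficients that depend on the law of the solution. The super-Brownian motion (sBm) describes a large population of critically branching Brownian particles. On the real line it has a density, which solves a stochastic heat equation with a square-root coefficient (see Konno and Shiga \cite{KS} and Reimers \cite{Rei}). Hu, Kouritzin, Xia and Zheng \cite{HKXZ} combined these two models in the stochastic partial differential equation (SPDE)
\begin{align}\label{sbm}
\frac{\partial}{\partial t}X_t(x)=\frac12\Delta X_t(x)+\sigma\big(t,x,\PP_{X_t(x)}\big)\sqrt{X_t(x)}\,\dot W(t,x),
\end{align}
where $\dot W$ is a space-time white noise and $\PP_{X_t(x)}$ is the law of $X_t(x)$. Their main result \cite[Theorem 2.2]{HKXZ} gives a weak solution when $\sigma^2$ is bounded and is either weakly continuous or a Lipschitz function of the moments. In the latter case it also gives uniqueness in law.

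In \cite{HKXZ}, existence is proved by means of a branching particle system, a mollified equation, a moment dual and two passages to the limit. Uniqueness rests on an explicit formula for all moments, indexed by patterns of coalescence, on estimates for each of its terms, and on the log-Laplace equation. We know of no other proof. The aim of this paper is to prove the theorem without these tools. No existence, uniqueness or comparison theorem for SPDEs or superprocesses will be quoted.

The first obstacle is that the coefficient in \eqref{sbm} has no meaning until a density is known to exist. We avoid it by working with continuous random fields from the start. If the noise coefficient is evaluated at the positive part of the solution at time $t-1/k$, the equation becomes an explicit recursion. A limit point of these recursions solves the heat equation wherever it is negative, since the noise is switched off there. The maximum principle then shows that it is never negative.

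The second obstacle is to control the dependence of all moments on the branching rate. The moments satisfy a recursion with positive coefficients, which we do not solve. Positivity alone shows that changing a rate in $[0,K]$ by at most $\delta$ changes a moment of order $n$ by at most $(n-1)\delta/K$ times the same moment of the sBm with rate $K$. This comparison replaces the combinatorial part of \cite{HKXZ}. Since it applies to mixed moments at arbitrary space-time points, it also replaces the log-Laplace equation.

Several ingredients come from earlier work. The martingales of Section \ref{sec_mmt}, the It\^o computation in Lemma \ref{lmm_rec}, and the plan of first identifying the rate by a Gr\"onwall argument are taken from \cite[Sections 4 and 5]{HKXZ}. The factorial growth of the moments of the sBm density was found by Hu, Wang, Xia and Zheng \cite{HWXZ}. Chen and Xia \cite{CX} obtained such upper bounds for general sublinear coefficients from the Burkholder--Davis--Gundy inequality, and Lemma \ref{lmm_bd} is a simple instance of their method. The delay is Tonelli's device for ordinary differential equations. Tightness through Kolmogorov's criterion is standard for such SPDEs (cf.\ Shiga \cite{Shi}), and we identify the limit without a martingale representation theorem, in the spirit of Hofmanov\'a and Seidler \cite{HS}. Nonnegativity is usually derived from a stochastic comparison principle, as in \cite{Shi}. Our pathwise argument imitates a familiar one for one-dimensional diffusions and may well be folklore. Finally, rates depending on the value of the density, rather than on its law, pose a different problem, for which we refer to Li, Xiong and Yang \cite{LXY}.

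\section{Main results}

Fix $T>0$ and let $D=[0,T]\times\RR$. For $z=(t,x)\in D$ we write $X(z)=X_t(x)$ and
\[
g_z(s,y)=p_{t-s}(x-y)\1_{\{s<t\}},\qquad w(z)=P_tX_0(x),
\]
where $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $P_t$ is the heat semigroup. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $C(D)$ has the topology of locally uniform convergence. Let $\sP$ be the space of probability measures on $\RR_+$ with the weak topology, let $m_n(\mu)$ be the $n$-th moment of $\mu\in\sP$, and put
\[
\sP_R=\{\mu\in\sP: m_n(\mu)\le (Rn)^n\text{ for all }n\ge1\},\qquad R>0.
\]
Since $n^n\le e^nn!$, we have
\begin{align}\label{sum}
\sum_{n\ge1}n^3(Rn)^n(n!)^{-\gamma}<\infty\qquad\text{for all $R>0$ and $\gamma>1$.}
\end{align}
Throughout, $\sigma:D\times\sP\to\RR_+$ is a Borel function with $\sigma^2\le K$ for a constant $K>0$.

A \emph{weak solution} of \eqref{sbm} is a nonnegative predictable field $X$, on some filtered probability space carrying a white noise $W$, such that for each $z\in D$, almost surely,
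\begin{align}\label{mild}
X(z)=w(z)+\int_Dg_z\sqrt{aX}\,dW,
\end{align}
where $a(s,y)=\sigma^2(s,y,\PP_{X_s(y)})$. The integral is Walsh's integral \cite{Wal} of a square integrable integrand. Both this mild form and a martingale problem are used in \cite{HKXZ}; their equivalence is recalled in Remark \ref{rmk_mp}.

\begin{hypothesis}\label{hyp_c}
For all $z\in D$ and $R>0$, the restriction of $\sigma^2(z,\cdot)$ to $\sP_R$ is weakly continuous.
\end{hypothesis}

\begin{hypothesis}\label{hyp_l}
There are $\gamma>1$ and $L>0$ such that, for all $z\in D$, $R>0$ and $\mu,\nu\in\sP_R$,
\[
|\sigma^2(z,\mu)-\sigma^2(z,\nu)|\le L\sum_{n\ge1}(n!)^{-\gamma}|m_n(\mu)-m_n(\nu)|.
\]
\end{hypothesis}

\begin{hypothesis}\label{hyp_x}
The initial condition $X_0$ is a nonnegative bounded continuous function.
\end{hypothesis}

\begin{remark}\label{rmk_hyp}
\begin{enumerate}[(i)]
\item Hypothesis \ref{hyp_l} implies Hypothesis \ref{hyp_c}. Indeed, weak convergence within $\sP_R$ implies convergence of each moment, by uniform integrability, and \eqref{sum} allows us to pass to the limit in the series.

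\item In \cite{HKXZ}, $\sigma^2$ is positive and bounded and satisfies one of the following conditions.
\begin{enumerate}[(H1)]
\item It is jointly continuous in $(z,\mu)$.
\item It equals $f(z,m_1(\mu),\dots,m_N(\mu))$, where $f$ is continuous and has bounded derivatives in its last $N$ arguments.
\item It equals $f(z,m_1(\mu),m_2(\mu),\dots)$, where $f$ is measurable and, uniformly in $z$, Lipschitz for the norm $(\sum_n(n!)^{-2\gamma}y_n^2)^{1/2}$ with some $\gamma>\frac32$.
\end{enumerate}
Clearly (H1) implies Hypothesis \ref{hyp_c}. Condition (H2) implies Hypothesis \ref{hyp_l} by the mean value theorem, and (H3) implies it because the $\ell^2$ norm is at most the $\ell^1$ norm. Where the formula in (H2) or (H3) is undefined we set $\sigma^2=K$. By Lemma \ref{lmm_bd}, these values are never used.

\item The initial density in \cite{HKXZ} is integrable, bounded and in the Sobolev space $H^1(\RR)$. It therefore has a version satisfying Hypothesis \ref{hyp_x}.
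\end{enumerate}
\end{remark}

By this remark, the following theorem contains \cite[Theorem 2.2]{HKXZ}.

\begin{theorem}\label{thm}
Assume Hypothesis \ref{hyp_x}. Under Hypothesis \ref{hyp_c}, equation \eqref{sbm} has a weak solution on $[0,T]$ with paths in $C(D)$. Under Hypothesis \ref{hyp_l}, such a solution exists and all weak solutions have the same finite-dimensional distributions.
\end{theorem}

Existence is proved in Section \ref{sec_ex}. Section \ref{sec_mmt} contains the comparison of moments, from which uniqueness is deduced in Section \ref{sec_unq}. Hypothesis \ref{hyp_x} is in force from now on.

\section{The existence}\label{sec_ex}

Besides basic stochastic calculus, we use three standard facts.
\begin{enumerate}[(F1)]
\item (Burkholder--Davis--Gundy and Minkowski inequalities; see \cite[Proposition 4.4]{Kho}.) For predictable $h$ and $q\ge2$,
\[
\Big\|\int_Dh\,dW\Big\|_q^2\le4q\int_D\|h(s,y)\|_q^2\,ds\,dy.
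\]
\item (Heat kernel; see \cite[Lemma 6.2]{Shi}.) For $s<t$ we have $\int_\RR g_z(s,y)^2dy=(4\pi(t-s))^{-1/2}$. Moreover, $\|g_z-g_{z'}\|_{L^2(D)}\le C\rho(z,z')$, where $\rho(z,z')=|t-t'|^{1/4}+|x-x'|^{1/2}$.
\item (Kolmogorov's criterion; see \cite[Section 1.4]{Kun}.) Fix $q>8$ and $C>0$. The fields $Z$ with $Z(0,\cdot)=0$ and $\|Z(z)-Z(z')\|_q\le C\rho(z,z')$ have continuous versions, whose laws form a tight family on $C(D)$. For these versions, $\EE\sup_{[0,T]\times[j,j+1]}|Z|$ is bounded in $j\in\mathbb Z$.
\end{enumerate}

\subsection{Moment bounds}

One estimate serves both for the approximations and for arbitrary solutions.

\begin{lemma}\label{lmm_bd}
Let $X(z)=w(z)+Z(z)$ with $Z(z)=\int_Dg_zh\,dW$. Suppose that $\sup_z\|X(z)\|_1<\infty$ and that $h(s,y)^2\le K|X_{(s-\varepsilon)^+}(y)|$ for some $\varepsilon\ge0$. Then, for all $q\ge1$ and $z,z'\in D$,
\[
\|X(z)\|_q\le Bq\qquad\text{and}\qquad\|Z(z)-Z(z')\|_q\le C_q\,\rho(z,z'),
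\]
where $B$ depends only on $K$, $T$ and $\|X_0\|_\infty$, and $C_q$ depends in addition on $q$.
\end{lemma}

\begin{proof}
Put $S_q=\sup_z\|X(z)\|_q$ and $c^2=4K\sqrt{T/\pi}$. For $q\ge2$ we have $\|h(s,y)\|_q^2\le KS_{q/2}$, so (F1) and (F2) give
\[
S_q\le\|X_0\|_\infty+c\sqrt{qS_{q/2}}.
\]
Starting from $S_1<\infty$ and doubling $q$, we see that every $S_q$ is finite. Since $c\sqrt{qS_{q/2}}\le\frac12c^2q+\frac12S_q$, it follows that $S_q\le2\|X_0\|_\infty+c^2q$ for $q\ge2$. Thus we may take $B=2\|X_0\|_\infty+2c^2$. The second bound follows from (F1) and (F2), applied to $(g_z-g_{z'})h$.
\end{proof}

\subsection{The delayed approximation}

\begin{proposition}\label{prop_lim}
Assume Hypothesis \ref{hyp_c}. On some filtered probability space, there are a white noise $W$ and a continuous adapted real-valued field $X$ such that $\sup_z\|X(z)\|_1<\infty$ and
\begin{align}\label{plus}
X(z)=w(z)+\int_Dg_zh\,dW,\qquad h(s,y)=\sigma\big(s,y,\PP_{X_s(y)^+}\big)\sqrt{X_s(y)^+}.
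\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1.} For an integer $k\ge1$, write $s_k=(s-1/k)^+$. Given a white noise $W^k$, define
\begin{align}\label{delay}
X^k(z)=w(z)+\int_Dg_zh^k\,dW^k,\qquad h^k(s,y)=\sigma\big(s,y,\PP_{X^k_{s_k}(y)^+}\big)\sqrt{X^k_{s_k}(y)^+}.
\end{align}
This is a recursive definition starting from $X^k_0=X_0$. Suppose that $X^k$ is known up to time $j/k$, and is continuous and adapted with bounded first moments. Then $h^k$ is known up to time $(j+1)/k$, and is predictable with bounded second moments. Hence \eqref{delay} defines $X^k$ up to that time, again with bounded first moments. Lemma \ref{lmm_bd} and (F3) provide a continuous version.

Identify $W^k$ with its Brownian sheet. By Lemma \ref{lmm_bd}, (F3) and the continuity of $w$, the pairs $(X^k,W^k)$ are tight in $C(D)^2$. Passing to a subsequence and using Skorokhod's representation, we may assume that they converge almost surely to a pair $(X,W)$. Let $(\cF_t)$ be the filtration generated by $(X,W)$. The increments of $W^k$ after time $t$ are independent of $(X^k,W^k)$ up to time $t$, and independence passes to the limit. So $W$ is a white noise for $(\cF_t)$, and also for its usual augmentation.

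For each $(s,y)$ we have $X^k_{s_k}(y)\to X_s(y)$ almost surely. By Lemma \ref{lmm_bd} and Fatou's lemma, these variables and their limit have $L^q$ norms at most $Bq$. The laws of their positive parts thus lie in $\sP_B$, and Hypothesis \ref{hyp_c} gives $h^k(s,y)\to h(s,y)$ almost surely, with $h$ as in \eqref{plus}.

\textbf{Step 2.} Fix $z$ and consider a finite sum
\[
H=\sum_j\xi_j(X,W)\1_{(r_j,r_j']\times(y_j,y_j']},
\]
where $\xi_j$ is a bounded continuous function of finitely many values of $X$ and $W$ at times at most $r_j$. Let $H^k$ be the same sum with $(X^k,W^k)$ in place of $(X,W)$. By \eqref{delay} and It\^o's isometry,
\begin{align}\label{iso}
\EE\Big|X^k(z)-w(z)-\int_DH^k\,dW^k\Big|^2=\int_D\EE|g_zh^k-H^k|^2\,ds\,dy.
\end{align}
The integral on the left is a finite sum, and \eqref{iso} involves only the law of $(X^k,W^k)$. The variables inside both expectations converge almost surely and are bounded in $L^4(\Omega)$, so the expectations converge. The integrand on the right is at most $2KBg_z^2$ plus a fixed bounded function of compact support. Therefore \eqref{iso} also holds for $X$, $W$, $h$ and $H$. The sums $H$ are dense among the square integrable $(\cF_t)$-predictable fields. Letting $H\to g_zh$ yields \eqref{plus}.
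\end{proof}

\subsection{Nonnegativity of the limit}

\begin{lemma}\label{lmm_pos}
The field $X$ in Proposition \ref{prop_lim} is almost surely nonnegative on $D$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty((0,T)\times\RR)$ and $\varphi=-\partial_t\psi-\frac12\Delta\psi$. Then $\int_Dw\varphi\,dz=0$ and $\int_Dg_z(s,y)\varphi(z)\,dz=\psi(s,y)$. By \eqref{plus} and the stochastic Fubini theorem,
\[
\int_DX\varphi\,dz=\int_D\psi h\,dW.
\]
On the event that $X<0$ on the support of $\psi$, the stochastic integral has zero quadratic variation, and so it vanishes almost surely. For each open rectangle $Q\subset(0,T)\times\RR$ with rational corners, apply this to a countable subset of $C_c^\infty(Q)$ that is dense for the $C^2$ norm. We find that, almost surely, $\partial_tX=\frac12\Delta X$ in the sense of distributions on the open set
\[
U=\{z\in(0,T)\times\RR:X(z)<0\}.
\]
Distributional solutions of the heat equation are smooth \cite[Section 4.4]{Hor}, so the equation holds classically on $U$. Moreover, Lemma \ref{lmm_bd} and (F3) show that $\sum_{j\in\mathbb Z}e^{-|j|}\sup_{[0,T]\times[j,j+1]}|X|$ has finite mean. Hence, almost surely, $\sup_t|X_t(x)|=o(e^{|x|})$ as $|x|\to\infty$.

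Fix a path with these properties, and let $\eta>0$ and $T'<T$. The function $V=X+\eta e^t\cosh x$ attains its minimum over $[0,T']\times\RR$. Suppose that this minimum is negative. Since $X_0\ge0$, it is attained at a point of $U$, where $\partial_tV\le0\le\Delta V$. This is impossible, because $\partial_tV-\frac12\Delta V=\frac12\eta e^t\cosh x>0$ on $U$. Thus $V\ge0$ on $[0,T']\times\RR$. Now let $\eta\downarrow0$ and $T'\uparrow T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}: existence]
By Remark \ref{rmk_hyp}(i), it is enough to assume Hypothesis \ref{hyp_c}. Lemma \ref{lmm_pos} gives $X^+=X$, so \eqref{plus} is \eqref{mild}.
\end{proof}

\begin{remark}\label{rmk_mp}
Let $X_0$ be integrable. The martingale problem of \cite{HKXZ} asks for a continuous process $X_t(x)dx$ of finite measures such that, for each Schwartz function $\phi$,
\[
M_t(\phi)=\langle X_t,\phi\rangle-\langle X_0,\phi\rangle-\frac12\int_0^t\langle X_s,\Delta\phi\rangle\,ds
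\]
is a square integrable martingale with quadratic variation $\int_0^t\langle X_s,a(s,\cdot)\phi^2\rangle\,ds$. Since $a$ is a bounded deterministic function, the equivalence with \eqref{mild} is the classical one (cf.\ \cite{KS,Shi}). We recall it for completeness.

For a continuous solution of \eqref{mild}, the stochastic Fubini theorem gives $M_t(\phi)=\int_0^t\int_\RR\phi\sqrt{aX}\,dW$. Apply Doob's inequality with compactly supported cutoffs $\phi$ vanishing on $[-R,R]$, and use $\EE X=w\in L^1(D)$. This gives $\EE\sup_t\int_{|x|>R+1}X_t(x)\,dx\to0$ as $R\to\infty$, so $t\mapsto X_t$ is continuous in $L^1(\RR)$.

Conversely, for a solution of the martingale problem, $M$ extends to a martingale measure, which equals $\sqrt{aX}\,dW$ on an enlarged space \cite{EM}. One has $\langle X_t,\phi\rangle=\langle X_0,P_t\phi\rangle+\int_0^t\int_\RR P_{t-s}\phi\,dM$ (cf.\ \cite[Chapter 5]{Wal}). Taking expectations gives $\EE X=w$ almost everywhere. Hence the right side of \eqref{mild} is defined for every $z$, and by the stochastic Fubini theorem it is a version of the density. This version satisfies \eqref{mild}.
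\end{remark}

\section{A moment recursion and a comparison estimate}\label{sec_mmt}

In this section $a:D\to[0,K]$ is any Borel function. A nonnegative predictable solution $X$ of \eqref{mild} is called an \emph{sBm with rate $a$}. It has mean $w$, so Lemma \ref{lmm_bd} applies with $\varepsilon=0$. For $z\in D$, consider the continuous martingale
\[
N_r(z)=\EE[X(z)\mid\cF_r]=w(z)+\int_{[0,r]\times\RR}g_z\sqrt{aX}\,dW,\qquad0\le r\le T,
\]
which equals $X(z)$ for $r\ge t$. For $\bz=(z_1,\dots,z_n)\in D^n$, put
\[
u_n(r,\bz)=\EE\prod_{i=1}^nN_r(z_i).
\]
By Lemma \ref{lmm_bd} and the inequalities of Jensen and H\"older,
\begin{align}\label{ubd}
0\le u_n\le(Bn)^n.
\end{align}
Let $\bz^{ij}$ denote $\bz$ with $z_i$ and $z_j$ removed. For bounded Borel functions $b$ on $D$ and $v$ on $[0,T]\times D^{n-1}$, define
\[
\Lambda_n(b,v)(r,\bz)=\sum_{1\le i<j\le n}\int_0^r\!\int_\RR(g_{z_i}g_{z_j}b)(s,y)\,v\big(s,\bz^{ij},(s,y)\big)\,dy\,ds.
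\]
The map $\Lambda_n$ is bilinear, and $\Lambda_n(b,v)\ge0$ whenever $b,v\ge0$.

\begin{lemma}\label{lmm_rec}
We have $u_1(r,z)=w(z)$ and, for $n\ge2$,
\begin{align}\label{rec}
u_n(r,\bz)=\prod_{i=1}^nw(z_i)+\Lambda_n(a,u_{n-1})(r,\bz).
\end{align}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\prod_iN_r(z_i)$. The stochastic integrals have mean zero, because each $N(z_i)$ is a martingale bounded in every $L^q(\Omega)$. The remaining terms are
\[
\sum_{i<j}\int_0^r\!\int_\RR(g_{z_i}g_{z_j}a)(s,y)\,X_s(y)\prod_{l\ne i,j}N_s(z_l)\,dy\,ds.
\]
Since $X_s(y)=N_s((s,y))$, their expectation is $\Lambda_n(a,u_{n-1})(r,\bz)$.
\end{proof}

The next proposition is the key to uniqueness.

\begin{proposition}\label{prop_cmp}
Let $X$ and $\tilde X$ be sBm's with rates $a$ and $\tilde a$ and initial condition $X_0$, possibly on different probability spaces. Put $\delta(r)=\sup_{[0,r]\times\RR}|a-\tilde a|$. Then, for all $n\ge1$ and $(t,x)\in D$,
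\begin{align}\label{cmp}
\big|\EE[X_t(x)^n]-\EE[\tilde X_t(x)^n]\big|\le n^3(Bn)^{n-1}\int_0^t\frac{\delta(s)}{\sqrt{t-s}}\,ds.
\end{align}
\end{proposition}

\begin{proof}
Section \ref{sec_ex}, applied with $\sigma^2\equiv K$, provides an sBm $\bar X$ with rate $K$ and initial condition $X_0$. Let $u_n$, $\tilde u_n$ and $\bar u_n$ be the moment functions of $X$, $\tilde X$ and $\bar X$. By \eqref{rec} and induction, $u_n\le\bar u_n$. We claim that
\begin{align}\label{key}
K|u_n-\tilde u_n|(r,\bz)\le(n-1)\,\delta(r)\,\bar u_n(r,\bz).
\end{align}
For $n=1$ both sides vanish. If \eqref{key} holds for $n-1$, then \eqref{rec} gives
\begin{align}
|u_n-\tilde u_n|&\le\Lambda_n\big(|a-\tilde a|,u_{n-1}\big)+\Lambda_n\big(K,|u_{n-1}-\tilde u_{n-1}|\big)\nonumber\\
&\le(n-1)\,\Lambda_n(\delta,\bar u_{n-1}).\label{key2}
\end{align}
Since $\delta$ is nondecreasing,
\[
K\Lambda_n(\delta,\bar u_{n-1})(r,\bz)\le\delta(r)\,\Lambda_n(K,\bar u_{n-1})(r,\bz)\le\delta(r)\,\bar u_n(r,\bz),
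\]
where the last step is \eqref{rec} for $\bar X$. This proves \eqref{key}, and with it \eqref{key2} for all $n\ge2$.

Now take $r=t$ and $z_1=\dots=z_n=(t,x)$ in \eqref{key2}. Each of the $\binom n2$ terms of $\Lambda_n(\delta,\bar u_{n-1})$ is at most $(Bn)^{n-1}\int_0^t(t-s)^{-1/2}\delta(s)\,ds$, by \eqref{ubd} and (F2). This gives \eqref{cmp} for $n\ge2$, and the case $n=1$ is trivial.
\end{proof}

\section{The uniqueness}\label{sec_unq}

\begin{proof}[Proof of Theorem \ref{thm}: uniqueness]
Let $X$ and $\tilde X$ be weak solutions of \eqref{sbm}. They are sBm's with rates $a(z)=\sigma^2(z,\PP_{X(z)})$ and $\tilde a(z)=\sigma^2(z,\PP_{\tilde X(z)})$, and their one-point laws lie in $\sP_B$ by Lemma \ref{lmm_bd}. Hypothesis \ref{hyp_l}, \eqref{cmp} and \eqref{sum} give a finite constant $C$ such that
\[
|a-\tilde a|(t,x)\le C\int_0^t\frac{\delta(s)}{\sqrt{t-s}}\,ds\qquad\text{for all }(t,x)\in D.
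\]
For $\lambda>0$, put $\theta=\sup_{r\le T}e^{-\lambda r}\delta(r)$, which is at most $K$. The right side above is at most $C\theta\sqrt{\pi/\lambda}\,e^{\lambda t}$. Taking the supremum over $(t,x)\in[0,r]\times\RR$, and then over $r$, we obtain $\theta\le C\theta\sqrt{\pi/\lambda}$. For large $\lambda$ this forces $\theta=0$. Hence $a=\tilde a$.

The recursion \eqref{rec} now shows that $u_n=\tilde u_n$ for every $n$. At $r=T$ this reads
\[
\EE\prod_{i=1}^nX(z_i)=\EE\prod_{i=1}^n\tilde X(z_i)\qquad\text{for all }z_1,\dots,z_n\in D.
\]
Consequently, any finite linear combination $Y=\sum_jc_jX(z_j)$ has the same moments as $\sum_jc_j\tilde X(z_j)$. By Lemma \ref{lmm_bd}, $\|Y\|_n\le Bn\sum_j|c_j|$, so $\EE e^{\eta|Y|}<\infty$ for small $\eta>0$. The law of $Y$ is therefore determined by its moments. By the Cram\'er--Wold theorem, $X$ and $\tilde X$ have the same finite-dimensional distributions.
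\end{proof}

\begin{thebibliography}{99}

\bibitem{CX} L. Chen and P. Xia. Asymptotic properties of stochastic partial differential equations in the sublinear regime. arXiv:2306.06761, 2023.

\bibitem{EM} N. El Karoui and S. M\'el\'eard. Martingale measures and stochastic calculus. \emph{Probab. Theory Related Fields} 84 (1990), 83--101.

\bibitem{HS} M. Hofmanov\'a and J. Seidler. On weak solutions of stochastic differential equations. \emph{Stoch. Anal. Appl.} 30 (2012), 100--121.

\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.

\bibitem{HKXZ} Y. Hu, M. A. Kouritzin, P. Xia and J. Zheng. On mean-field super-Brownian motions. \emph{Ann. Appl. Probab.} 33 (2023). Numbering refers to arXiv:2111.11233.

\bibitem{HWXZ} Y. Hu, X. Wang, P. Xia and J. Zheng. Moment asymptotics for super-Brownian motions. arXiv:2303.12994, 2023.

\bibitem{Kho} D. Khoshnevisan. \emph{Analysis of Stochastic Partial Differential Equations}. CBMS Regional Conference Series in Mathematics 119, American Mathematical Society, 2014.

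\bibitem{KS} N. Konno and T. Shiga. Stochastic partial differential equations for some measure-valued diffusions. \emph{Probab. Theory Related Fields} 79 (1988), 201--225.

\bibitem{Kun} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{LXY} P.-S. Li, J. Xiong and X. Yang. Well-posedness and particle approximation for a stochastic heat equation with density-dependent branching noise. arXiv:2612.06210, 2026.

\bibitem{Rei} M. Reimers. One dimensional stochastic partial differential equations and the branching measure diffusion. \emph{Probab. Theory Related Fields} 81 (1989), 319--340.

\bibitem{Shi} T. Shiga. Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. \emph{Canad. J. Math.} 46 (1994), 415--437.

\bibitem{Wal} J. B. Walsh. An introduction to stochastic partial differential equations. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV--1984}, Lecture Notes in Mathematics 1180, 265--439. Springer, 1986.

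\end{thebibliography}

\end{document}
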